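\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ld}{\backslash}

\begin{document}

\title{Minimum Storage Regenerating Codes without Linearity: Secrecy Capacity and Node Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact-repair minimum storage regenerating (MSR) codes are studied with no linearity assumption on the code or on its repair maps. Let $k$ be the dimension, $d$ the number of helpers, and $r=d-k+1$. The secrecy capacity against an eavesdropper who reads $\ell_1$ nodes and watches the repair of $\ell_2$ others is shown to be $(k-\ell_1-\ell_2)(1-1/r)^{\ell_2}$ times the node size. It is then shown that every MSR code stores at least $\exp(k/(7r\log_2 k))$ bits per node. For fixed $r$ this matches known constructions up to a factor $O(\log k)$ in the exponent, so nonlinearity cannot give high-rate MSR codes with nodes of polynomial size. Results of both kinds were previously available for general parameters only under linearity. The converses split a node into parallel sub-channels and combine a selected sequence of eavesdroppers by induction. The bound on the node size also uses a loop structure that every MSR code is shown to carry.
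\end{abstract}

\section{Introduction}
\label{sec:intro}
Regenerating codes were introduced by Dimakis et al.~\cite{dimakis} to reduce the traffic needed to replace a failed storage node. A minimum storage regenerating (MSR) code is an $(n,k)$ maximum distance separable (MDS) code in which any node can be rebuilt from any $d$ others, each sending a fraction $1/r$ of its content, where $r=d-k+1$. By the cut-set bound, no smaller fraction is possible. MSR codes exist for all parameters~\cite{yebarg1}.

Known MSR codes of high rate have very large nodes. For $d=n-1$, the codes of~\cite{yebarg2} store $r^{\lceil n/r\rceil}$ field symbols per node. Lower bounds on this number, the sub-packetization, were developed by Tamo, Wang and Bruck~\cite{twb} and by Goparaju, Tamo and Calderbank~\cite{gtc}. Alrabiah and Guruswami~\cite{ag} then proved the bound $\exp((k-1)(r-1)/(2r^2))$. All of these arguments assume a linear code with linear repair. Guruswami and Wootters~\cite{gw} asked about the power of nonlinear repair, and Con and Tamo~\cite{contamo} showed that it can outperform all linear schemes. To our knowledge, it has remained open whether a nonlinear MSR code with fixed $r$ can store only polynomially many bits per node.

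The study of secrecy in such systems began in~\cite{pawar,shah} and has the same restriction. Goparaju, El Rouayheb, Calderbank and Poor~\cite{gecp} bounded the secret that a linear MSR code can hide from an eavesdropper who watches repairs. Their bound was attained by Rawat~\cite{rawat} for $d=n-1$ and by Rameshwar and Kashyap~\cite{rk} for all $d$. Huang, Parampalli and Xian~\cite{hpx} derived information theoretic properties of general MSR codes, but their explicit characterization is again for linear codes.

We remove linearity from both problems. We determine the secrecy capacity of MSR codes for all parameters, and we prove that every MSR code has at least $\exp(k/(7r\log_2 k))$ bits per node. The second result settles the question of polynomial node size in the negative. It falls short of a purely exponential bound by the factor $\log_2 k$ in the exponent. We remove that factor when the code is additive, with the repair maps still arbitrary.

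The strategy resembles the converse of He, Khisti and Yener~\cite{hky} for a multiple access wiretap channel. There, bounds that use one eavesdropper at a time are loose. A tight bound is found by splitting the channel into parallel sub-channels and combining, by induction, eavesdroppers whose observations cover them evenly. We split a storage node in a similar way and run an induction first on symbols and then on maps between symbols. For vector spaces, the two resulting recursions are those of~\cite{gecp} and~\cite{ag}, respectively. The main new step is to extract additive maps from a code that has no given algebraic structure. For this we use absorbing operations, a notion from the theory of higher commutators~\cite{bulatov,am}. Every fact that we need about them is proved here.

Section~\ref{sec:model} gives the model, Section~\ref{sec:motivation} an example, and Section~\ref{sec:main} the two theorems. The secrecy capacity is derived in Section~\ref{sec:secrecy}. The bound on the node size is proved for additive codes in Section~\ref{sec:additive}, and Section~\ref{sec:general} reduces the general case to the lemma proved there. Section~\ref{sec:conclusion} lists what remains open.

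We write $[m]=\{1,\dots,m\}$. Entropies and $\log$ are to base $2$, and $\ln$ is the natural logarithm. A fiber of a map is a nonempty preimage of a point. A bijection $g$ \emph{carries} a map $s$ to a map $s'$ if $s(x)=s(y)$ is equivalent to $s'(g(x))=s'(g(y))$. It \emph{preserves} $s$ if it carries $s$ to itself.

\section{System Model}
\label{sec:model}
Let $2\le k<d<n$ and $r=d-k+1\ge2$. Each node stores one symbol from a set $\Sigma$ of size $q\ge2$. The node size is $\alpha=\log q$ bits.

\begin{definition}
An $(n,k,d)$ MSR code is a set $\cC\subseteq\Sigma^n$ of $q^k$ codewords with the following properties.
\begin{enumerate}
\item Any $k$ coordinates determine the codeword.
\item There is a set $\cB$ with $|\cB|^r=q$ such that, for each node $j$ and each set $D$ of $d$ other nodes, there are maps $s^D_{i,j}:\Sigma\to\cB$, $i\in D$, for which $(s^D_{i,j}(x_i))_{i\in D}$ determines $x_j$ for every $x\in\cC$.
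\end{enumerate}
\end{definition}

Since $|\cB|\ge2$, we have $\alpha\ge r$. The code is \emph{additive} if $\Sigma$ is an abelian group and $\cC$ is a subgroup of $\Sigma^n$. Linear codes are additive. The repair maps are arbitrary in all cases.

For secure storage, the codeword is drawn from an arbitrary distribution on $\cC$, and the secret $U$ is a function of the codeword. An $(\ell_1,\ell_2)$ eavesdropper chooses disjoint node sets $\cE_1,\cE_2$ of sizes $\ell_1,\ell_2$, where $\ell=\ell_1+\ell_2<k$. Its observation $Z$ consists of the contents of the nodes in $\cE_1$ and all messages sent in repairs of the nodes in $\cE_2$. The secrecy constraint is
\begin{equation}
I(U;Z)=0\quad\text{for every choice of }\cE_1,\cE_2 .\label{eq:secrecy}
\end{equation}
The secrecy capacity $C_s$ of MSR codes is the supremum of $H(U)/\alpha$ over all alphabets, all $(n,k,d)$ MSR codes, and all secrets and distributions satisfying~\eqref{eq:secrecy}.

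\section{Motivation}
\label{sec:motivation}
Take $(n,k,d)=(5,3,4)$, so that $r=2$, and suppose that the repairs of nodes $2$ and $3$ are watched. These two nodes are then exposed, and the secret is limited by what remains hidden in node $1$. Let $s_2$ and $s_3$ be the messages that node $1$ sends in the two repairs. Each reveals $\alpha/2$ bits. Treating one eavesdropper at a time therefore gives $H(U)\le\alpha/2$. This argument cannot exclude that the two messages coincide.

As we shall see, the code supplies a permutation $\varphi$ of the alphabet with two properties. It preserves $s_3$, and the pair $(s_2(x),s_2(\varphi(x)))$ determines $x$. Thus node $1$ splits into two parallel sub-channels, the first tapped by the real eavesdropper and the second by a virtual one. Together these two resolve the $\alpha/2$ bits left by $s_3$. Since $\varphi$ preserves $s_3$, they are equally informative about those bits, so the real one resolves at least half of them. This gives $H(U)\le\alpha/4$, which is tight.

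Repeating the argument, about $\log\alpha$ eavesdroppers leave nothing hidden. That is not a contradiction, so it does not yet bound $k$. For linear codes, one can apply the same reasoning to linear maps that respect every eavesdropper's view~\cite{ag}. These maps are described by at most $\alpha^2$ bits, each eavesdropper removes a constant fraction, and the identity map must survive. Hence $k=O(\log\alpha)$.

An arbitrary map on $\Sigma$ takes $\alpha2^\alpha$ bits to describe, so the same count over all maps could give only $k=O(\alpha)$. The difficulty is to find a small family of maps that is stable under the permutations $\varphi$ and contains a nonzero map respecting all the views. We shall show that such a family exists unless a certain measure of nonlinearity doubles, and that this measure cannot double many times.

\section{Main Results}
\label{sec:main}
\begin{theorem}
\label{thm:secrecy}
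For all $2\le k<d<n$ and $\ell_1+\ell_2<k$,
\begin{equation}
C_s=(k-\ell_1-\ell_2)\left(1-\frac1r\right)^{\ell_2}.\label{eq:Cs}
\end{equation}
More generally, in any MSR code, every secret and every $(\ell_1,\ell_2)$ eavesdropper satisfy $H(U|Z)\le C_s\alpha$.
\end{theorem}

\begin{theorem}
\label{thm:size}
Every $(n,k,d)$ MSR code satisfies
\begin{equation}
\alpha\ge\exp\left(\frac{k}{7r\log k}\right).\label{eq:general}
\end{equation}
If the code is additive, then for arbitrary repair maps
\begin{equation}
\alpha\ge\exp\left(\frac{k-2}{4r}\right).\label{eq:additive}
\end{equation}
\end{theorem}

For comparison, \cite{yebarg2} constructs $(k+r,k,k+r-1)$ MSR codes with $r^{\lceil n/r\rceil}$ symbols per node over any field of size at least $r\lceil n/r\rceil$, where $n=k+r$. Hence, for fixed $r$, the smallest node size $\alpha^*$ among all codes with these parameters obeys
\[
\Omega(k/\log k)\le\log\alpha^*\le O(k).
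\]
Theorem~\ref{thm:size} also shows that a node size polynomial in $k$ requires $r=\Omega(k/\log^2k)$.

The theorem concerns repair exactly at the cut-set bound. Some such hypothesis is needed, since small sub-packetization is possible when the bandwidth may exceed that bound by a constant factor~\cite{gr}.

\section{Proof of the Secrecy Capacity}
\label{sec:secrecy}
\subsection{Decomposition into Parallel Sub-Channels}
Fix any $d+1=k+r$ nodes and label them $1,\dots,k+r$. We use only the repair of each node $j\in[k]$ by the other $d$ of these nodes. Write $G$ for the alphabet of node $1$. For $2\le j\le k$, let $s_j:G\to\cB$ be the message that node $1$ sends to node $j$.

\begin{lemma}
\label{lem:decomp}
There are an element $0\in G$, a binary operation $*$ on $G$, and permutations $\varphi_{j,t}$ of $G$, for $2\le j\le k$ and $t\in[r]$, with the following properties.
\begin{enumerate}
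\item[P1)] $0*x=x*0=x$, and $x*y$ is a bijection in each argument when the other is fixed.
\item[P2)] $\varphi_{j,1}$ is the identity, $\varphi_{j,t}(0)=0$, and the map
\[
x\mapsto\big(s_j(\varphi_{j,1}(x)),\dots,s_j(\varphi_{j,r}(x))\big)
\]
is a bijection from $G$ to $\cB^r$.
\item[P3)] $\varphi_{j,t}$ preserves $s_m$ for every $m\ne j$.
\item[P4)] Each map $x\mapsto x*y$ preserves every $s_m$. For $m\ge3$, $s_m(x*y)$ is a function of $s_m(x)$ and $s_m(y)$.
\end{enumerate}
If the code is additive, $*$ can be taken to be the group addition and the $\varphi_{j,t}$ to be automorphisms.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:decomp}.
\end{IEEEproof}

Property P2 splits the node into $r$ sub-channels, and the eavesdropper at node $j$ taps the first. By P3, the eavesdroppers at other nodes treat these $r$ sub-channels alike.

\subsection{Achievability}
The value~\eqref{eq:Cs} is attained by linear codes~\cite{rawat,rk}. We include a short argument based on the code of~\cite{yebarg1}.

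Let $\lambda_{i,v}$, $i\in[n]$, $v\in[r]$, be distinct elements of a large finite field $\mathbb F$. Node $i$ stores a function $x_i:[r]^n\to\mathbb F$, subject to
\begin{equation}
\sum_{i=1}^n\lambda_{i,a_i}^{\,e}\,x_i(a)=0,\qquad 0\le e<n-k,\ a\in[r]^n.\label{eq:checks}
\end{equation}
This code is MDS. To repair node $j$, each helper sends the sums of its function along all lines in direction $j$, that is, along all sets on which only $a_j$ varies.

Add the checks~\eqref{eq:checks} along one such line. The $r$ values of $x_j$ on the line and the $n-1$ sums then form a word of an MDS code of dimension $(n-1+r)-(n-k)=d$. Hence any $d$ helpers can repair node $j$. Also, $x_j$ and the messages of any $k-1$ helpers determine all other messages.

It follows that $Z$ is a linear function of the nodes in $\cE_1\cup\cE_2$ and of the line sums, in the directions $\cE_2$, at $k-\ell$ further nodes. At each of the latter, the functions with all these sums zero form a space of dimension $(r-1)^{\ell_2}r^{n-\ell_2}$. So the kernel of $Z$ on $\cC$ has dimension at least
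\[
m=(k-\ell)(1-1/r)^{\ell_2}r^n .
\]
Choose a linear map $U:\cC\to\mathbb F^m$ that is surjective on each of these finitely many kernels. Each requirement is implied by the nonvanishing of a nonzero polynomial in the entries of $U$, so such a map exists when $\mathbb F$ is large.For a uniform codeword, $U$ is uniform and independent of every $Z$. Thus~\eqref{eq:secrecy} holds, and $H(U)/\alpha=m/r^n$ equals~\eqref{eq:Cs}.

\subsection{Converse}
For $M\subseteq\{2,\dots,k\}$, the symbols that the eavesdroppers in $M$ cannot distinguish from $0$ form the set
\[
H_M=\{x\in G: s_m(x)=s_m(0)\text{ for all }m\in M\}.
\]
We write $H_j$ for $H_{\{j\}}$. By P2 and P3, $\varphi_{j,t}$ permutes $H_M$ whenever $j\notin M$.

\begin{lemma}
\label{lem:symbols}
Every fiber of $(s_m)_{m\in M}$ has $|H_M|$ elements, and
\begin{equation}
\log|H_M|\le(1-1/r)^{|M|}\alpha.\label{eq:symbols}
\end{equation}
\end{lemma}
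\begin{IEEEproof}
By P1 and P4, $x\mapsto x*y$ maps $H_M$ bijectively onto the fiber containing $y$. This proves the first claim.

We prove~\eqref{eq:symbols} by induction, starting from $H_\emptyset=G$. Let $j\notin M$. Since each $\varphi_{j,t}$ permutes $H_M$, the map in P2 embeds $H_M$ into $s_j(H_M)^r$. Hence $|s_j(H_M)|\ge|H_M|^{1/r}$. The set $H_M$ is a union of $|s_j(H_M)|$ fibers of $(s_m)_{m\in M\cup\{j\}}$, all of the same size. Therefore
\[
|H_{M\cup\{j\}}|=\frac{|H_M|}{|s_j(H_M)|}\le|H_M|^{1-1/r},
\]
which completes the induction.
\end{IEEEproof}

Now label the nodes so that $\cE_1\cup\cE_2\subseteq[k]$. The observation $Z$ determines the contents of these $\ell$ nodes. It also contains the messages that each remaining node $i\in[k]$ sends to the nodes in $\cE_2$. Apply Lemma~\ref{lem:symbols} with node $i$ in the role of node $1$ and $M=\cE_2$. Given $Z$, the content of node $i$ is confined to at most $q^{(1-1/r)^{\ell_2}}$ values.

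The first $k$ nodes determine the codeword, and hence $U$. So $H(U|Z)\le(k-\ell)(1-1/r)^{\ell_2}\alpha$. Under~\eqref{eq:secrecy} we have $H(U)=H(U|Z)$, and Theorem~\ref{thm:secrecy} follows.

\section{Node Size of Additive Codes}
\label{sec:additive}
We now run the induction on maps. The lemma is stated for a general code, because it is needed again in Section~\ref{sec:general}. From here on, $J=\{3,\dots,k\}$.

\subsection{Elementary Facts}
Property P1 says that $(G,*)$ is a \emph{loop}. It need not be associative or commutative. Let $x\ld y$ be the unique $z$ with $x*z=y$. A \emph{subloop} is a nonempty subset closed under $*$. We use four facts.

\begin{enumerate}
\item[F1)] The element $x\ld y$ is obtained from $y$ by multiplying on the left by $x$ exactly $q!-1$ times, since that multiplication is a permutation of $G$. Right division is obtained in the same way. So subloops are closed under both divisions and contain $0$.
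\item[F2)] An equivalence relation compatible with $*$ is compatible with division, by F1. Its classes have equal size, because $y\mapsto x*y$ maps the class of $0$ bijectively onto the class of $x$. In particular, for $j\in J$, the set $H_j$ is a subloop, and $s_j(x)=s_j(y)$ if and only if $x\ld y\in H_j$.
\item[F3)] $G$ is generated by at most $\alpha$ elements. Indeed, if $A$ is a subloop and $x\notin A$, then $x*A$ is disjoint from $A$ by F1. So each new generator at least doubles the size.
\item[F4)] For $j\in J$, every $x\in G$ can be written as $y*h$ with $y\in\varphi_{j,2}^{-1}(H_j)$ and $h\in H_j$. Indeed, P2 provides $y$ with $s_j(y)=s_j(x)$ and $s_j(\varphi_{j,2}(y))=s_j(0)$. Take $h=y\ld x$.
\end{enumerate}

A \emph{homomorphism} is a map $f$ with $f(x*y)=f(x)*f(y)$.

\subsection{Induction on Homomorphisms}
\begin{lemma}
\label{lem:maps}
Let $R\subseteq J$ with $|R|>4r\ln\alpha$, and let $X$ be a subloop of $G$ that is an abelian group. Let $\cN$ be a set of homomorphisms $G\to X$ that is a group under pointwise $*$. Suppose that
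\[
\varphi_{j,t}\circ f\in\cN\quad\text{and}\quad f\circ\varphi_{j,t}^{-1}\in\cN
\]
for all $f\in\cN$, $j\in R$ and $t\in[r]$. If $f\in\cN$ satisfies $f(H_j)\subseteq H_j$ for all $j\in R$, then $f$ is identically $0$.
\end{lemma}
\begin{IEEEproof}
For $M\subseteq R$, define the subgroup
\[
\cN_M=\{f\in\cN: f(H_m)\subseteq H_m\text{ for all }m\in M\}.
\]
A homomorphism is determined by its values on generators, so F3 gives $\log|\cN_\emptyset|\le\alpha^2$.

Let $j\in R\setminus M$. Each $\varphi_{j,t}$ permutes $H_m$ for $m\in M$. So $\cN_M$ is stable under the two compositions in the statement, for this $j$. Put
\[
\cR=\{f|_{H_j}:f\in\cN_M\},\qquad \cI=\{s_j\circ g:g\in\cR\}.
\]
By F4, a map $f\in\cN_M$ is determined by the restrictions to $H_j$ of $f$ and of $f\circ\varphi_{j,2}^{-1}$. Both lie in $\cR$, so $|\cN_M|\le|\cR|^2$. By P2, a map $g\in\cR$ is determined by the $r$ maps $s_j\circ\varphi_{j,t}\circ g$. All of them lie in $\cI$, so $|\cR|\le|\cI|^r$.

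By F2, the fibers of $f\mapsto s_j\circ f|_{H_j}$ are the cosets of $\cN_{M\cup\{j\}}$ in $\cN_M$. Hence
\[
\log|\cN_{M\cup\{j\}}|=\log\frac{|\cN_M|}{|\cI|}\le\Big(1-\frac1{2r}\Big)\log|\cN_M| .
\]
By induction, $\log|\cN_R|\le\alpha^2e^{-|R|/(2r)}<1$. So $\cN_R$ contains only the zero map.
\end{IEEEproof}

For an additive code, take $X=G$ and let $\cN$ be the group of all endomorphisms of $G$. The $\varphi_{j,t}$ are automorphisms, so $\cN$ has the required stability. The identity map is nonzero and maps every $H_j$ into itself. Lemma~\ref{lem:maps} with $R=J$ therefore forces $k-2\le4r\ln\alpha$. This proves~\eqref{eq:additive}.

\section{General MSR Codes}
\label{sec:general}
In general the $\varphi_{j,t}$ are not homomorphisms. We measure how far they are from being so, and then bound this measure from both sides.

\subsection{Absorbing Operations}
\begin{definition}
For $S\subseteq J$, let $\cP_S$ be the set of operations $G^e\to G$, $e\ge1$, built by composition from variables, constants, $*$, and the $\varphi_{j,t}$ with $j\in S$. An operation is \emph{absorbing} if its value is $0$ whenever at least one argument is $0$. The \emph{order} $c(S)$ is the supremum of the arities of the absorbing operations in $\cP_S$ that are not identically $0$.
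\end{definition}

The identity map shows that $c(S)\ge1$, and $c(S)$ is nondecreasing in $S$. The set $\cP_S$ contains division, by F1. It contains $\varphi_{j,t}^{-1}$ for $j\in S$, since this is a power of $\varphi_{j,t}$. Substituting absorbing operations in disjoint sets of variables into an absorbing operation gives an absorbing operation.

If $j\in J\setminus S$ and $F\in\cP_S$, then P3 and P4 show that $s_j(F(a_1,\dots,a_e))$ depends only on $s_j(a_1),\dots,s_j(a_e)$. Replacing an argument in $H_j$ by $0$, we obtain for absorbing $F\in\cP_S$
\begin{equation}
a_i\in H_j\text{ for some }i\ \Longrightarrow\ F(a_1,\dots,a_e)\in H_j.\label{eq:absorb}
\end{equation}

The next lemma replaces an argument by a generator.

\begin{lemma}
\label{lem:exchange}
Let $F\in\cP_S$ be absorbing with $F(a_1,\dots,a_e)\neq0$. Suppose that $a_i$ lies in the subloop generated by a nonempty set $A$. Then there are $h\in A$ and an absorbing $F'\in\cP_S$ of arity $e$ such that
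\[
F'(a_1,\dots,a_{i-1},h,a_{i+1},\dots,a_e)\ne0 .
\]
\end{lemma}
\begin{IEEEproof}
Take $i=1$ for ease of notation. Write $a_1=w(h_1,\dots,h_m)$, where $w$ is a bracketed product and all $h_p\in A$. Put
\[
v_p(z)=w(h_1,\dots,h_{p-1},z,0,\dots,0).
\]
Then $v_1(0)=0$, $v_p(h_p)=v_{p+1}(0)$ for $p<m$, and $v_m(h_m)=a_1$. The map $F(\cdot,a_2,\dots,a_e)$ vanishes at $0$ but not at $a_1$. So for some $p$ its values at $v_p(0)$ and $v_p(h_p)$ differ. Define
\[
F'(z)=F(v_p(0),z_2,\dots,z_e)\ld F(v_p(z_1),z_2,\dots,z_e).
\]
Since $x\ld x=0$, this operation is absorbing. It is nonzero at $(h_p,a_2,\dots,a_e)$.
\end{IEEEproof}

\subsection{Upper Bound on the Order}
Put
\[
\nu=\lfloor r\ln\alpha\rfloor+1,\qquad \mu=\lfloor\log\alpha\rfloor+1 .
\]
If $|M|=\nu$, Lemma~\ref{lem:symbols} gives $\log|H_M|\le\alpha e^{-\nu/r}<1$. Thus
\begin{equation}
H_M=\{0\}\quad\text{whenever }|M|=\nu.\label{eq:meet}
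\end{equation}
We also need the dual statement.

\begin{lemma}
\label{lem:join}
If $M\subseteq J$ and $|M|=\mu$, then $\bigcup_{m\in M}H_m$ generates $G$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:join}.
\end{IEEEproof}

\begin{lemma}
\label{lem:upper}
If $|J\setminus S|\ge\nu+\mu-1$, then $c(S)<\nu$.
\end{lemma}
\begin{IEEEproof}
Suppose not. Fixing surplus arguments to constants, we obtain an absorbing $F\in\cP_S$ of arity $\nu$ and a point with $F(a_1,\dots,a_\nu)\ne0$.

We assign a different eavesdropper to each argument. Suppose that $a_1,\dots,a_{i-1}$ already lie in $H_{j_1},\dots,H_{j_{i-1}}$, for distinct indices in $J\setminus S$. At least $\mu$ indices of $J\setminus S$ are unused. By Lemma~\ref{lem:join}, their sets $H_m$ generate $G$. By Lemma~\ref{lem:exchange}, we may change $F$ and $a_i$ so that $a_i\in H_{j_i}$ for an unused index $j_i$. The other arguments are unchanged, and the value remains nonzero.

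After $\nu$ steps, \eqref{eq:absorb} places a nonzero value in $H_{j_1}\cap\dots\cap H_{j_\nu}$. This contradicts~\eqref{eq:meet}.
\end{IEEEproof}

\subsection{Doubling of the Order}
\begin{lemma}
\label{lem:double}
Let $S,R\subseteq J$ be disjoint, with $|R|>4r\ln\alpha$ and $c(S\cup R)$ finite. Then $c(S\cup R)\ge2c(S)$.
\end{lemma}
\begin{IEEEproof}
Write $c=c(S)$ and $\cP=\cP_{S\cup R}$, and suppose that $c(S\cup R)<2c$. We construct a family $\cN$ and a map $f$ that contradict Lemma~\ref{lem:maps}.

Let $V$ be the set of all values of absorbing operations of arity $c$ in $\cP$, and let $X$ be the subloop generated by $V$. Let $Y$ be the set of all values of absorbing operations of arity $2$ in $\cP$.

Below, $\varphi$ denotes any of the maps $\varphi_{j,t}^{\pm1}$ with $j\in R$. It belongs to $\cP$ and fixes $0$, so $\varphi(V)\subseteq V$ and $\varphi(Y)\subseteq Y$. The operation
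\[
g_\varphi(x,y)=(\varphi(x)*\varphi(y))\ld\varphi(x*y)
\]
is absorbing and belongs to $\cP$. By its definition,
\begin{equation}
\varphi(x*y)=(\varphi(x)*\varphi(y))*g_\varphi(x,y).\label{eq:defect}
\end{equation}

\emph{Step 1: $X$ is an abelian group on which $\varphi$ is additive.}
Every absorbing $g\in\cP$ of arity $2$ vanishes on $X\times X$. Otherwise, two applications of Lemma~\ref{lem:exchange} would give an absorbing $g'\in\cP$ that is nonzero at a point of $V\times V$. Substituting two absorbing operations of arity $c$ into $g'$ would give a nonzero absorbing operation of arity $2c$, contrary to assumption.

Apply this observation to
\[
(x*y)\ld(y*x)\quad\text{and}\quad((x*y)*z)\ld(x*(y*z)),
\]
where $z\in X$ is held constant. Both are absorbing in $(x,y)$. Hence $*$ is commutative and associative on $X$.

Applied to $g_\varphi$, the observation gives $\varphi(x*y)=\varphi(x)*\varphi(y)$ for $x,y\in X$. Since $\varphi(V)\subseteq V$, the map $\varphi$ restricts to an endomorphism of $X$.

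\emph{Step 2: a stable family.}
Let $\cN$ be the set of all homomorphisms $f:G\to X$ that vanish on $Y$. It is a group under pointwise $*$, because $X$ is an abelian group.

For $f\in\cN$, Step 1 gives $\varphi\circ f\in\cN$. Applying $f$ to~\eqref{eq:defect} and using $g_\varphi(x,y)\in Y$ shows that $f\circ\varphi$ is a homomorphism. It vanishes on $Y$, since $\varphi(Y)\subseteq Y$. So $f\circ\varphi\in\cN$, and $\cN$ meets the hypotheses of Lemma~\ref{lem:maps}.

\emph{Step 3: a nonzero map that survives.}
Choose a nonzero absorbing $T\in\cP_S$ of arity $c$. Consider all tuples of absorbing operations $g_1,\dots,g_c\in\cP$, in disjoint sets of variables, for which
\begin{equation}
T(g_1,\dots,g_c)\text{ is not identically }0.\label{eq:composite}
\end{equation}
The identity maps form one such tuple. If $g_i$ has arity $w_i\ge1$, the composite is absorbing of arity $\sum_iw_i$. Hence $\sum_iw_i<2c$.

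Choose a tuple for which this sum is largest. Some $w_i$ equals $1$, and after permuting the arguments of $T$ we may assume $w_1=1$. Take a point where the composite is nonzero, and let $a_2,\dots,a_c$ be the values of $g_2,\dots,g_c$ there. Define
\[
f(x)=T(x,a_2,\dots,a_c).
\]
This map is nonzero and takes values in $V\subseteq X$. It has three further properties.

First, $f$ is a homomorphism. With $z=(z_2,\dots,z_c)$, the operation
\[
(T(x,z)*T(y,z))\ld T(x*y,z)
\]
lies in $\cP_S$, is absorbing, and has arity $c+1$. It is therefore identically $0$.

Second, $f$ vanishes on $Y$. Otherwise $g_1$ could be replaced by an absorbing operation of arity $2$ while keeping~\eqref{eq:composite}. That would contradict the maximality of $\sum_iw_i$.

Third, $f(H_j)\subseteq H_j$ for every $j\in R$. This follows from~\eqref{eq:absorb}, since $T\in\cP_S$ and $R$ is disjoint from $S$. The fact that the constants $a_i$ were found using the larger set $\cP$ does not matter here.

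Thus $f$ is a nonzero member of $\cN$ that maps $H_j$ into itself for all $j\in R$. This contradicts Lemma~\ref{lem:maps}.
\end{IEEEproof}

\subsection{Completion of the Proof of Theorem~\ref{thm:size}}
Put $u=\lfloor4r\ln\alpha\rfloor+1$ and $p=\lceil\log\nu\rceil$. Suppose that
\[
|J|\ge pu+\nu+\mu-1 .
\]
Choose disjoint sets $R_1,\dots,R_p\subseteq J$ of size $u$, and let $S$ be their union. Lemma~\ref{lem:upper} gives $c(S)<\nu$, so every subset of $S$ has finite order. Starting from $c(\emptyset)\ge1$ and adding the sets $R_i$ one at a time, Lemma~\ref{lem:double} gives $c(S)\ge2^p\ge\nu$. This is a contradiction. Since $|J|=k-2$, we conclude that
\begin{equation}
k\le pu+\nu+\mu.\label{eq:count}
\end{equation}

It remains to simplify. Let $\rho=r\ln\alpha$. From $\alpha\ge r\ge2$ we get $\rho\ge2\ln2$. Hence $1\le0.73\rho$, $\log\alpha\le0.73\rho$, and $\log(2\rho)\ge1.47$. Also $2^{p-1}\le\nu-1\le\rho$, so $p\le\log(2\rho)$. It follows that
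\begin{align*}
pu&\le4.73\,\rho\log(2\rho),\\
\nu+\mu&\le1.73\rho+2\le3.19\rho\le2.18\,\rho\log(2\rho).
\end{align*}
Substituting in~\eqref{eq:count} gives
\[
k\le7\rho\log(2\rho).
\]
If $2\rho\le k$, this yields $\rho\ge k/(7\log k)$. If $2\rho>k$, the same inequality holds because $k\ge2$. This proves~\eqref{eq:general}.

\begin{remark}
The proof of Theorem~\ref{thm:size} uses one set of $d+1$ nodes and the repair of only $k$ of them. It therefore applies also to codes that repair only their systematic nodes at the cut-set bound.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}
Nonlinear MSR codes hide no more from an eavesdropper than linear ones, and for fixed $r$ their nodes must hold $2^{\Omega(k/\log k)}$ bits. Both conclusions come from splitting a node into parallel sub-channels and combining the eavesdroppers on successive repairs by induction.

The factor $\log k$ lost in the exponent is the number of times the order may double. We do not know whether it can be removed. A second open question is how far the bound on the node size persists when helpers may send slightly more than the cut-set bound, since Lemma~\ref{lem:decomp} relies on an exact count.

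\appendices
\section{Proof of Lemma~\ref{lem:decomp}}
\label{app:decomp}
The contents $x=(x_1,\dots,x_k)$ of the first $k$ nodes range over all of $\Sigma^k$. Let $P_t(x)$ be the content of node $k+t$, for $t\in[r]$. By the MDS property, $P_t$ is a bijection in each argument when the others are fixed. Let $s_{i,j}$ be the message from node $i$ to node $j$, so that $s_j=s_{1,j}$.

We first record three facts for each $j\in[k]$. They are counterparts of the interference alignment conditions for linear codes~\cite{twb}; see~\cite{hpx} for related entropy identities.

(a) \emph{If all $x_i$ with $i\ne j$ are fixed, then
\[
x_j\mapsto\big(s_{k+t,j}(P_t(x))\big)_{t\in[r]}
\]
is a bijection from $\Sigma$ to $\cB^r$.}
The other $k-1$ messages are constant, so the map is injective because repair succeeds. Both sets have $q$ elements.

(b) \emph{Every $s_{i,j}$ takes each value in $\cB$ exactly $q/|\cB|$ times.}
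For $i=k+t$ this follows from (a), since $P_t(x)$ runs through $\Sigma$ with $x_j$. Any $r$ of the $d$ helpers may be labelled $k+1,\dots,k+r$, so it holds for every helper.

(c) \emph{The message $s_{k+t,j}(P_t(x))$ is a function of $x_j$ and $(s_{i,j}(x_i))_{i\in[k]\setminus\{j\}}$.}
The full list of $d$ messages determines this pair. By (b), the pair takes $q|\cB|^{k-1}=|\cB|^d$ values. There are at most $|\cB|^d$ lists, so the pair also determines the list.

For $o\in\Sigma^k$, let $\sigma^o_{i,t}(y)$ be the value of $P_t$ at the word $o$ with its $i$th entry replaced by $y$. This is a permutation of $\Sigma$. For $m\in[k]\setminus\{i\}$, fact (c) shows that it maps each fiber of $s_{i,m}$ into a fiber of $s_{k+t,m}$. These fibers have equal size, by (b). Hence, for every $o$,
\begin{equation}
\sigma^o_{i,t}\text{ carries }s_{i,m}\text{ to }s_{k+t,m}\qquad(m\ne i).\label{eq:carry}
\end{equation}

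Fix $o$, drop the superscript, and set $0=o_1$. For $2\le j\le k$, define
\[
\tau_{j,t}=\sigma_{1,t}^{-1}\circ\sigma_{j,t},\qquad\varphi_{j,t}=\tau_{j,t}\circ\tau_{j,1}^{-1}.
\]
Then $\varphi_{j,1}$ is the identity. Since $\tau_{j,t}(o_j)=0$, every $\varphi_{j,t}$ fixes $0$.

For $m\notin\{1,j\}$, \eqref{eq:carry} shows that each $\tau_{j,t}$ carries $s_{j,m}$ to $s_{1,m}$. This gives P3.

Also by~\eqref{eq:carry}, $\sigma_{1,t}$ carries $s_{1,j}$ to $s_{k+t,j}$. So $s_j\circ\tau_{j,t}$ has the same fibers as $s_{k+t,j}\circ\sigma_{j,t}$. By (a), the map $y\mapsto(s_j(\tau_{j,t}(y)))_{t\in[r]}$ is injective, and hence a bijection onto $\cB^r$. Composing with $\tau_{j,1}^{-1}$ gives P2.

Finally, for $x,y\in G$ define
\begin{equation}
x*y=\sigma_{1,1}^{-1}\Big(P_1\big(x,\tau_{2,1}^{-1}(y),o_3,\dots,o_k\big)\Big).\label{eq:loop}
\end{equation}
This is a bijection in each argument. We have $x*0=x$ because $\tau_{2,1}^{-1}(0)=o_2$. We have $0*y=y$ because $\sigma_{2,1}\circ\tau_{2,1}^{-1}=\sigma_{1,1}$. Thus P1 holds.

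The map $x\mapsto x*y$ equals $\sigma_{1,1}^{-1}\circ\sigma^{o'}_{1,1}$, where $o'$ is $o$ with its second entry replaced by $\tau_{2,1}^{-1}(y)$. By~\eqref{eq:carry} for $o$ and $o'$, it preserves $s_m$ for all $2\le m\le k$.

Now let $m\ge3$. The value $s_m(y)$ determines $s_{2,m}(\tau_{2,1}^{-1}(y))$. By (c), this value and $s_m(x)$ determine $s_{k+1,m}$ of the inner expression in~\eqref{eq:loop}. By~\eqref{eq:carry}, the latter determines $s_m(x*y)$. This proves P4.

If the code is additive, take $o$ to be the zero word. Each $P_t$ is then a group homomorphism, and each $\sigma_{i,t}$ is an automorphism. So the $\varphi_{j,t}$ are automorphisms, and~\eqref{eq:loop} reduces to $x+y$.

\section{Proof of Lemma~\ref{lem:join}}
\label{app:join}
For $M\subseteq J$, write $x\sim_My$ if $x$ and $y$ are joined by a chain in which each two consecutive elements have the same value of $s_m$ for some $m\in M$. The relation $\sim_\emptyset$ is equality.

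By P4, $\sim_M$ is compatible with $*$. Its classes therefore have equal size, by F2. By P3, $\varphi_{j,2}$ permutes these classes when $j\notin M$. Let $N_M$ be the number of classes.

Let $j\in J\setminus M$, and let $b$ be the number of classes that meet $H_j$. The set $\varphi_{j,2}^{-1}(H_j)$ also meets exactly $b$ classes. By F4, every class contains the product of an element of this set and an element of $H_j$. Hence $N_M\le b^2$.

The $\sim_{M\cup\{j\}}$-class of $0$ contains $H_j$, so it contains at least $b$ classes of $\sim_M$. Since each relation has classes of equal size,
\[
N_{M\cup\{j\}}\le N_M/b\le N_M^{1/2}.
\]
By induction, $\log N_M\le2^{-|M|}\alpha$. For $|M|=\mu$ this is less than $1$, so there is a single class.

Every $x\in G$ is then joined to $0$ by a chain. By F2, each step of the chain is a multiplication on the right by an element of some $H_m$, $m\in M$. So these sets generate $G$.

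\end{document}
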